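\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\En{\mathcal{E}}
\def\An{\mathcal{A}}
\def\e{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title[Transience in incompressible random media]
{Transience of random walks in two-dimensional incompressible random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37; 60J10; 31C20}
\keywords{random walk in random environment, randomly oriented lattices, Manhattan lattice, divergence-free drift, transience, recurrence.}

\begin{document}

\begin{abstract}
We study random walks on $\ZZ^2$ in stationary incompressible environments, such as oriented stratified media or the randomly oriented Manhattan lattice. We prove that the walk is transient if, for some $H\in(0,1]$, the flux through a segment of length $n$ is at most of order $n^H$ and is larger than $n^{H/(1+H)}$ with high probability. This covers fluxes with any positive growth exponent, and requires no independence, mixing or stratification. We also prove that the exponent $H/(1+H)$ is optimal for every $H$, by constructing recurrent environments which are ergodic and uniformly elliptic.
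\end{abstract}
\maketitle

\section{Introduction}

Let $\omega=(c(x,y))$ be a family of nonnegative random weights, indexed by the ordered pairs of nearest neighbours of $\ZZ^2$. We call $\omega$ a \emph{stationary incompressible environment} if its law $\PP$ is translation invariant and if, almost surely,
\begin{equation}\label{incomp}
\forall x\in\ZZ^2,\qquad c(x):=\sum_y c(x,y)=\sum_y c(y,x).
\end{equation}
For an edge $e=\{x,y\}$ we set $s(e):=c(x,y)+c(y,x)$. We always assume that
\begin{equation}\label{moment}
\exists\alpha>1,\ \forall e,\qquad \EE\left[s(e)+s(e)^{-\alpha}\right]<\infty .
\end{equation}
One of the two weights of an edge may vanish, so oriented lattices are allowed. Given $\omega$, the walk $(M_n)_n$ starts from $0$ and jumps from $x$ to $y$ with probability $c(x,y)/c(x)$. Our hypotheses will concern the drift $b(x,y):=c(x,y)-c(y,x)$ only through its \emph{fluxes} across a vertical and a horizontal segment,
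$$F_n^{(1)}:=\sum_{m=1}^n b\big((0,m),(1,m)\big),\qquad F_n^{(2)}:=\sum_{m=1}^n b\big((m,0),(m,1)\big).$$

The first examples come from the model of Matheron and de Marsily \cite{MdM} for transport in a layered porous medium. Give the weight $1/2$ to each vertical step, and the weight $p_k/(1-p_k)$ to the steps in the direction $\e_k\in\{-1,1\}$ on the horizontal line of height $k$. Then $F^{(1)}_n=\sum_{k=1}^n\e_kp_k/(1-p_k)$. For constant $p_k$, Campanino and Petritis \cite{CP} proved recurrence when the orientations alternate and transience when they are iid and centered; see \cite{GLN,Pene} for dependent orientations. Devulder and P\`ene \cite{DP} proved that, under a moment condition, non-constant iid $p_k$'s give transience for all orientations. Br\'emont \cite{Bre} then found a complete criterion for uniformly elliptic stratified media of this kind. These works suggest that fluctuations of the flux make a planar walk transient. Their proofs depend on the stratification, which makes the vertical coordinate a Markov chain.

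Much less is known without stratification. The basic example is Redner's Manhattan lattice \cite{Redner,BGKPR}, where all horizontal and vertical lines are oriented by independent fair coins. Ledger, T\'oth and Valk\'o \cite{LTV} proved that this walk is superdiffusive. Its transience was proved only recently, by Bou-Rabee and Peres \cite{BP}, with test functions taken from the Fourier--Walsh basis of the independent orientations. For general incompressible media, Kozma and T\'oth \cite{KT} proved a central limit theorem when the fluxes are bounded in $L^2$. Growing fluxes are expected to produce superdiffusion \cite{BG}, and Armstrong, Bou-Rabee and Kuusi \cite{ABK} established this for a class of self-similar flows with a small growth exponent.

We show that transience follows from the size of the flux alone.

\begin{thm}\label{thmT}
Let $\omega$ be a stationary incompressible environment satisfying \eqref{moment}. Let $H\in(0,1]$ and $h:=H/(1+H)$. Suppose that
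\begin{equation}\label{upper}
\EE\Big[\max_{1\le m\le n}\big(|F_m^{(1)}|+|F_m^{(2)}|\big)\Big]=O(n^H)
\end{equation}
and that
\begin{equation}\label{lower}
\forall A>0,\qquad \PP\big(|F^{(1)}_n|\le n^h\big)=O\big((\ln n)^{-A}\big).
\end{equation}
Then $(M_n)_n$ is transient for almost every $\omega$.
\end{thm}

Since $h<H$, there is room between the two hypotheses for a flux of order $n^{H}$, however small $H>0$ is. Moreover \eqref{upper} always holds with $H=1$. Hence a flux larger than $\sqrt n$, in the sense of \eqref{lower}, is by itself sufficient for transience.

In a stratified medium, a flux growing like a suitable power of $\ln n$ is already enough \cite{Bre}. One might therefore expect \eqref{lower}, with any $h>0$, to imply transience. This is false, and the relation between $h$ and $H$ in Theorem \ref{thmT} is the exact threshold.

\begin{thm}\label{thmR}
Let $H\in(0,1]$ and $0<h<H/(1+H)$. There is an ergodic stationary incompressible environment, with weights in $[1/2,3/2]$, which satisfies \eqref{upper} and \eqref{lower} and in which $(M_n)_n$ is recurrent for almost every $\omega$.
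\end{thm}

We give two applications of Theorem \ref{thmT}. The first shows that the effect of random layers found in \cite{DP} persists on top of a background flow which need not be stratified.

\begin{cor}\label{corL}
Let $c_0$ be nonnegative random weights satisfying \eqref{incomp}, and let $(\e_k)_k$ be random signs. Let $(\zeta_k)_k$ be non-constant iid real random variables, independent of $(c_0,\e)$. Define $c$ by adding $(\e_k\zeta_k)^+$ to the weights of the right steps, and $(\e_k\zeta_k)^-$ to those of the left steps, on the line of height $k$. Suppose that $c$ is stationary and that $\EE[s(e)^\alpha+s(e)^{-\alpha}]<\infty$ for some $\alpha>1$ and all $e$. Then the walk is almost surely transient in each of the following cases:
\begin{itemize}
\item[(a)] $\EE\big[|F_n^{(1)}|+|F_n^{(2)}|\big]=O(n^{1-\delta})$ for some $\delta>0$;
\item[(b)] $\zeta_0$ is in the normal domain of attraction of a stable law of index $\beta\in(1,2)$.
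\end{itemize}
\end{cor}

For instance, a Manhattan lattice with iid centered horizontal orientations is transient whenever the vertical orientations form an independent centered stationary sequence whose partial sums have variance $O(n^{2-\delta})$. This contains the transience theorem of \cite{BP}, as well as the case of alternating vertical lines, due to Bosi (see \cite{BP}). We do not recover the bound of \cite{BP} on the annealed Green function, nor the results of \cite{DP,Bre} for non-stationary layers.

The second application has no layers. By \eqref{incomp}, there is a \emph{stream function} $\psi$, defined on the faces of $\ZZ^2$, such that $b=d\psi$. Here
$$dW(x,y):=W(f^+)-W(f^-),$$
where $f^+$ and $f^-$ are the faces on the left and on the right of $(x,y)$. We identify a face with its center when convenient.

\begin{cor}\label{corG}
Let $H<1$ and let $\psi$ be a centered Gaussian field such that
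$$\EE\big[(\psi(f+x)-\psi(f))^2\big]=\int_{[-\pi,\pi]^2}\frac{1-\cos(x\cdot y)}{\|y\|_2^{2+2H}}\,dy .$$
The walk with weights $c:=1+(d\psi)^+$ is almost surely transient if $H>0$, and almost surely recurrent if $H\le0$.
\end{cor}

The recurrence in this corollary is an easy consequence of the Dirichlet principle. We include it to locate the transition.

Let us describe the proof of Theorem \ref{thmT}. The level lines of the Green function are loops around the origin, which we sort by size. The conjugate of the Green function is almost constant on each loop, and our hypotheses prevent it from being an affine function of the level. On the other hand, it has to be almost affine if the loops are crossed by the level lines of another harmonic function. Hence each scale which contributes noticeably to the Green function produces a large set on which \emph{all} harmonic functions are almost constant. Such a set is a short circuit for the larger scales. A given place can therefore contribute to few scales, and stationarity turns this into the convergence of the sum over scales.

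\section{Level lines and conjugate functions}\label{secLevel}

This section is deterministic. The conjugate functions used here are those which underlie the square tilings of Brooks, Smith, Stone and Tutte \cite{BSST}, and Kenyon's trapezoid tilings for non-reversible chains \cite{Kenyon}.

We write $|x|$ for the sup norm, $B_r:=\{x\in\ZZ^2:|x|\le r\}$, and $|T|$ for the Lebesgue measure of $T\subset\RR$. An edge or a face is \emph{in} a set if all its vertices are. For a function $z$ on vertices and $e=\{x,y\}$, let $z(e)$ be the closed interval with endpoints $z(x),z(y)$, and let $\nabla z(e)$ be its length. We set
$$Lz(x):=\sum_yc(x,y)(z(y)-z(x)),\qquad \En(z;B):=\sum_{e\text{ in }B}s(e)\nabla z(e)^2 .$$
A function on a box is \emph{harmonic} if $Lz=0$ at the interior vertices of the box. We define the antisymmetric current
$$J_z(x,y):=c(x,y)z(y)-c(y,x)z(x).$$
For $t\in\RR$ we have $J_{z-t}=J_z-t\,d\psi$ and, by \eqref{incomp}, $\sum_yJ_{z-t}(x,y)=Lz(x)$. So, for every finite set $U$,
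\begin{equation}\label{gauss}
\sum_{x\in U}Lz(x)=\sum_{x\in U,\ y\notin U}J_{z-t}(x,y).
\end{equation}
If $t\in z(e)$, then $|J_{z-t}(e)|\le s(e)\nabla z(e)$. If $z(x)>t>z(y)$, then $J_{z-t}(x,y)<0$.

A number $t$ is \emph{regular} if it is not a value of $z$. For such $t$, let $\Gamma_t(z):=\{e:t\in z(e)\}$. We orient the dual of each edge of $\Gamma_t(z)$ so that the larger value of $z$ is on its left. Each face then has as many incoming as outgoing dual edges. If an oriented simple cycle of such dual edges encloses the set of vertices $U$, all the terms on the right of \eqref{gauss} have the same sign, and so
\begin{equation}\label{cycle}
\Big|\sum_{x\in U}Lz(x)\Big|=\sum_{e\text{ crossed by the cycle}}|J_{z-t}(e)|>0 .
\end{equation}

By \eqref{incomp}, and since $s>0$, every nonempty finite set has an outgoing edge of positive weight. The walk therefore leaves each box $B_N$ almost surely. Let $c(0)u(x)$ be the expected number of visits to $0$ before leaving $B_N$, for the walk started from $x$. Then $Lu=-\mathbf 1_{\{0\}}$ on $B_N$ and $u=0$ outside $B_N$. We set
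$$G:=u(0)=\max u,\qquad D_t:=\{x:u(x)>t\}.$$

\begin{lem}\label{lemGreen}
We have $\En(u;\ZZ^2)=2G$. For $t\in[0,G)$, the set $D_t$ is connected and contains $0$. If moreover $t$ is regular, the dual edges of $\Gamma_t(u)$ form a single cycle, which we call the loop of level $t$.
\end{lem}
\begin{proof}
By \eqref{incomp}, $\sum_{x,y}c(x,y)(u(x)^2-u(y)^2)=0$, so $\En(u;\ZZ^2)=-2\sum_xu(x)Lu(x)=2G$. For the other claims we may assume that $t$ is regular, by increasing it slightly. If $U$ is a connected component of $D_t$, the right hand side of \eqref{gauss} is negative, so $0\in U$. Hence $D_t$ is connected, and $\sum_{e\in\Gamma_t(u)}|J_{u-t}(e)|=1$. The dual edges split into oriented simple cycles. Each of them encloses a subset of $B_N$, and thus contributes exactly $1$ to this sum by \eqref{cycle}. So there is only one cycle.
\end{proof}

Let $2\pi\theta(x,y)$ be the signed angle under which the segment from $f^-$ to $f^+$ is seen from the origin. Then $\sum_y\theta(x,y)=\mathbf 1_{\{x=0\}}$ and $|\theta(x,y)|\le C/(1+|x|)$. The sum of $|\theta|$ along a dual cycle which encloses $0$ is at least $1$.

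Let $r\ge1$ be an integer, and let $z$ be a function on $B_{4r}$ such that $Lz=-a\mathbf 1_{\{0\}}$ on $B_{4r-1}$, for some $a\ge0$. Then $J_z+a\theta$ has zero divergence on $B_{4r-1}$. So there is a function $W$ on the faces of $B_{4r}$ such that $dW=J_z+a\theta$ on the \emph{inner} edges, that is, those which separate two such faces. We call $W$ a \emph{conjugate} of $z$, and we set
$$v_t:=W-t\psi,\qquad \mu(e):=s(e)\nabla z(e)+(a+2)\Big(|\theta(e)|+\frac1r\Big),$$
$$K_z(t):=\sum_{e\text{ in }B_{4r}:\ t\in z(e)}\mu(e).$$
Since $dv_t=J_{z-t}+a\theta$, we have, for every inner edge $e$ and every $t\in z(e)$,
\begin{equation}\label{dv}
|dv_t(e)|\le s(e)\nabla z(e)+a|\theta(e)|\le\mu(e).
\end{equation}
The point of this bound is that it does not involve the size of $\psi$.

\begin{lem}\label{lemCount}
Let $t$ be regular. When $f$ ranges over the faces of $B_{2r}$ which have a side in $\Gamma_t(z)$, the integer $\floor{v_t(f)}$ takes at most $K_z(t)$ values.
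\end{lem}
\begin{proof}
Join two faces of $B_{4r}$ if they are separated by an edge of $\Gamma_t(z)$, and let $\mathcal C$ be the connected component of a face $f$ as in the statement. Follow the oriented dual edges from $f$. Either we reach the boundary of $B_{4r}$, after crossing at least $r$ inner edges, or we close a simple cycle, which encloses $0$ by \eqref{cycle}. In both cases $\sum_{e\in\mathcal C}(|\theta(e)|+1/r)\ge1$. By \eqref{dv}, the number of values of $\floor{v_t}$ on $\mathcal C$ is therefore at most
$$2+\sum_{e\in\mathcal C}\big(s(e)\nabla z(e)+a|\theta(e)|\big)\le\sum_{e\in\mathcal C}\mu(e).$$
We conclude by summing over the components.
\end{proof}

\section{Proof of Theorem \ref{thmT} (transience)}

We have to prove that, for almost every $\omega$, $G$ is bounded as $N\to\infty$. Throughout this section $r:=2^k$. Unless otherwise stated, the constants $C$ and the meaning of ``$k$ large'' may depend on $\omega$ and on the exponents involved, but never on $N$ or on the scales.

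We begin with the properties of a typical environment. Let $\ell:=\lceil r^{1-h}\rceil$, and cut each horizontal or vertical line into \emph{blocks} of $\ell$ consecutive edges. Let $\mathcal B_k$ be the set of blocks which contain an edge of $B_{2r}$, so that $\#\mathcal B_k=O(r^2/\ell)$. Let $f_e$ be the face above $e$ if $e$ is horizontal, and the face to the left of $e$ if $e$ is vertical. For a block $S$, let $\osc(S)$ be the oscillation of $\psi(f_e)$ over $e\in S$.

\begin{lem}\label{lemEnv}
Almost surely, the following properties hold.
\begin{itemize}
\item[(i)] For every $k\ge0$, $\sum_{e\text{ in }B_{4r}}(s(e)+s(e)^{-\alpha})\le Cr^2$.
\item[(ii)] For $k$ large, $\ell\sum_{S\in\mathcal B_k}\osc(S)\le k^2r^{2+h}$.
\item[(iii)] Let $A>0$. For $k$ large and every $\kappa\in\RR$, at most $k^{-A}r^2$ faces of $B_{4r}$ satisfy $|\psi(f)-\kappa|\le k^Ar^h$.
\end{itemize}
\end{lem}
\begin{proof}
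Point (i) follows from the ergodic theorem on $\ZZ^2$. Since $H(1-h)=h$, hypothesis \eqref{upper} gives $\EE[\osc(S)]=O(\ell^H)=O(r^h)$. So (ii) follows from the Markov inequality and the Borel--Cantelli lemma.

It is enough to prove (iii) for integer $A$. Let $\eta:=k^{-4A-2}$. In the $i$-th of the $8r$ columns of faces of $B_{4r}$, let $\Pi_i$ be the number of ordered pairs of faces which are at distance at least $\eta r$ and whose values of $\psi$ differ by at most $(\eta r)^h$. By \eqref{lower}, $\EE[\sum_i\Pi_i]=O(k^{-2}\eta^2r^3)$. Hence, almost surely, $\sum_i\Pi_i\le\eta^2r^3$ for $k$ large.

Suppose that $\psi$ belongs to a given interval of length $(\eta r)^h$ on $n_i$ faces of the $i$-th column. Then $n_i(n_i-3\eta r)\le\Pi_i$, so $n_i\le3\eta r+\Pi_i^{1/2}$. By the Cauchy--Schwarz inequality, $\sum_in_i\le27\eta r^2$. An interval of length $2k^Ar^h$ is covered by at most $3k^A\eta^{-h}$ such intervals. Since $h\le1/2$, we have $81k^A\eta^{1-h}\le k^{-A}$ for $k$ large, which proves (iii).
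\end{proof}

From now on, $\omega$ satisfies these properties. Let $\gamma:=(\alpha-1)/(2\alpha)$. By (i) and the H\"older inequality, for every function $z$ and every set $\Lambda$ of edges in $B\subset B_{4r}$,
\begin{equation}\label{holder}
\sum_{e\in\Lambda}\nabla z(e)\le Cr\Big(\frac{\#\Lambda}{r^2}\Big)^{\gamma}\En(z;B)^{1/2},\qquad
\sum_{e\in\Lambda}s(e)\nabla z(e)\le Cr\,\En(z;B)^{1/2}.
\end{equation}
Summing over dyadic annuli, (i) also gives $\sum_{e\text{ in }B_{4r}}(|\theta(e)|+1/r)^2/s(e)\le Ck$ for $k\ge1$. Thus, for $z$ as in Lemma \ref{lemCount},
\begin{equation}\label{intK}
\int_\RR K_z(t)\,dt=\sum_{e\text{ in }B_{4r}}\mu(e)\nabla z(e)\le\En(z;B_{4r})+C(a+2)\big(k\,\En(z;B_{4r})\big)^{1/2}.
\end{equation}

We now sort the levels of $u$. For $k\ge0$, let
$$\boxed{I_k:=\Big\{t\in[0,G):\ r\le1+\max_{x\in D_t}|x|<2r\Big\}}.$$
These sets are intervals, closed on the left, and $G=\sum_k|I_k|$. We also set
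$$\An_k:=\{\floor{r/2}\le|x|\le2r\},\qquad \En_k:=\En\big(u;\{\floor{r/4}\le|x|\le4r\}\big),$$
so that $\sum_k\En_k\le CG$. If $t\in I_k$, the connected set $D_t$ is contained in $B_{2r-2}$ and joins $0$ to a point of norm at least $r-1$. It thus meets at least $r/2$ parallel lattice lines at distance at least $\floor{r/2}$ from $0$. Consequently, for every regular $t\in I_k$,
\begin{equation}\label{lines}
\text{at least $r/2$ lines contain an edge of $\Gamma_t(u)$ which is in $\An_k$.}
\end{equation}
Integrating over $t$ and using \eqref{holder}, we get the crude bound
\begin{equation}\label{crude}
|I_k|\le\frac2r\sum_{e\text{ in }\An_k}\nabla u(e)\le C\En_k^{1/2}.
\end{equation}
We say that $k$ is \emph{admissible} if
$$\boxed{G\le k^2\quad\text{and}\quad 4r\le N}.$$
In that case $\En(u;\ZZ^2)\le2k^2$. We then fix a conjugate $W$ of $u$ on $B_{4r}$, and we write $v_t=W-t\psi$. The next lemma says that $v_t$ is far from being affine in $t$. It is the only place where (ii) and (iii) are used.

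\begin{lem}\label{lemAffine}
Let $A>0$. For $k$ admissible and large, the following holds for every affine function $g$. The set $T$ of regular $t\in I_k$ such that $|v_t(f)-g(t)|\le k^A$ for all faces $f$ of the loop of level $t$ satisfies $|T|\le k^{-A}$.
\end{lem}
\begin{proof}
Let $-\kappa$ be the slope of $g$. Consider a block $S\in\mathcal B_k$, with successive vertices $x_0,\dots,x_\ell$, edges $e_n=\{x_{n-1},x_n\}$ and faces $f_n:=f_{e_n}$. The faces $f_n$ and $f_{n+1}$ are separated by an inner edge $e'_n$ of $B_{4r}$, with endpoint $x_n$. We set
$$V_S:=\sum_{n=1}^\ell\nabla u(e_n),\qquad \mu_S:=\sum_{n=1}^{\ell-1}\mu(e'_n),\qquad T_S:=T\cap\bigcup_{n=1}^\ell u(e_n).$$
By \eqref{holder}, $\sum_{S\in\mathcal B_k}(V_S+\mu_S)\le Ckr$. By \eqref{lines}, $\frac r2|T|\le\sum_{S\in\mathcal B_k}|T_S|$.

Let $t\in T\cap u(e_i)$ and $t'\in T\cap u(e_{i'})$, with $i\le i'$. Put $\tau_{i-1}:=t$, $\tau_{i'}:=t'$, and $\tau_n:=u(x_n)$ for $i\le n<i'$. Then
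$$v_{t'}(f_{i'})-v_t(f_i)=-\sum_{n=i}^{i'}\psi(f_n)(\tau_n-\tau_{n-1})+\sum_{n=i}^{i'-1}\big(v_{\tau_n}(f_{n+1})-v_{\tau_n}(f_n)\big).$$
The last sum is bounded in absolute value by $\mu_S$, by \eqref{dv}. The left hand side is within $2k^A$ of $-\kappa(t'-t)$. Since $|T_S|$ is at most the diameter of $T_S$, we obtain
\begin{equation}\label{slope}
|\psi(f_1)-\kappa|\,|T_S|\le2k^A+\osc(S)V_S+\mu_S .
\end{equation}

Let $Q>2$. Call $S$ \emph{good} if $\osc(S)\le k^Qr^h$ and $|\psi(f_1)-\kappa|\ge k^{2Q}r^h$. Since $\#\mathcal B_k\le Cr^{1+h}$, inequality \eqref{slope} gives
$$\sum_{S\text{ good}}|T_S|\le Ck^{-2Q}r^{-h}\big(k^Ar^{1+h}+k^{Q+1}r^{1+h}\big)=Cr\big(k^{A-2Q}+k^{1-Q}\big).$$
By (ii), the blocks with $\osc(S)>k^Qr^h$ contain at most $k^{2-Q}r^2$ edges. In the other blocks which are not good, every edge satisfies $|\psi(f_e)-\kappa|\le2k^{2Q}r^h$, and (iii) applies. So the blocks which are not good contain at most $2k^{2-Q}r^2$ edges in all. By \eqref{holder},
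$$\sum_{S\text{ not good}}|T_S|\le\sum_{S\text{ not good}}V_S\le Crk^{1-(Q-2)\gamma}.$$
The lemma follows by choosing $Q$ large enough.
\end{proof}

In the other direction, we will obtain affine functions from the following elementary lemma, which is proved in Section \ref{secProj}.

\begin{lem}\label{lemProj}
Let $K\ge1$ and let $V=(V_1,V_2):[0,1]^2\to\RR^2$ be a Borel map. Suppose that, for $\xi=(0,1)$ and for every $\xi=(1,\lambda)$ with $0\le\lambda\le1/2$, there is a function $K_\xi\ge0$ with $\int_\RR K_\xi\le K$ such that, for almost every $y$, the integer $\floor{\xi\cdot V(p)}$ takes at most $K_\xi(y)$ values on $\{p:\xi\cdot p=y\}$. Then there exist $\tau\in[0,1]$ and an affine function $g$ such that
$$\big|\{t\in[0,1]:\ |V_1(t,\tau)-g(t)|\le2\}\big|\ge2^{-11}K^{-4}.$$
\end{lem}

Let $q:=4/\gamma$. For $j\ge1$, a set $D\subset\ZZ^2$ is called \emph{$j$-rigid} if $\#D\ge4^jj^{-q}$ and if there is $x\in\ZZ^2$ such that $D\subset x+B_{2^{j+1}}$ and such that every function $w$ harmonic in $x+B_{2^{j+2}}$ satisfies
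$$\boxed{\max_Dw-\min_Dw\le j^{-q-2}\,\En(w;x+B_{2^{j+2}})^{1/2}}.$$
This notion depends only on $\omega$, and it commutes with translations.

\begin{lem}\label{lemRigid}
Let $k$ be admissible and large, with $|I_k|\ge2k^{-2}$, and let $t_0:=\min I_k$. Then $D:=D_{t_0+k^{-2}}$ is $k$-rigid.
\end{lem}
\begin{proof}
We have $D\subset B_{2r}$. For regular $t\in(t_0+k^{-2},t_0+2k^{-2})$, every edge of $\Gamma_t(u)$ has an endpoint in $D$. So \eqref{lines} and \eqref{holder} give $rk^{-2}\le Crk(\#D/r^2)^\gamma$. Hence $\#D\ge r^2k^{-q}$ for $k$ large.

Suppose that $D$ is not $k$-rigid. Taking $x=0$ and normalizing, we find a function $w$, harmonic in $B_{4r}$, such that
$$\min_Dw=0,\qquad\max_Dw=1,\qquad\En(w;B_{4r})\le k^{2q+4}.$$
Let $z:=k^2(u-t_0)$, so that $z>1$ on $D$ and $z\le0$ outside $B_{2r-2}$. For a face $f$, let $\mathcal K(f)\subset\RR^2$ be the convex hull of the values of $(z,w)$ at the four vertices of $f$.

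\smallskip
\noindent\emph{First step: the sets $\mathcal K(f)$, for $f$ in $B_{2r}$, cover $[0,1]^2$.}
Let $\tau\in(0,1)$ be regular for $w$. Since $D$ is connected, it contains an edge of $\Gamma_\tau(w)$. Follow the oriented dual edges from this edge. By \eqref{cycle} we never close a cycle, so we reach an edge on the boundary of $B_{4r}$. On each edge crossed, interpolate $z$ and $w$ linearly and consider the point where $w=\tau$. The value of $z$ is larger than $1$ at the first of these points and is nonpositive at the last. Two successive points lie on a common face. Hence every $(t,\tau)$ with $0<t<1$ belongs to some $\mathcal K(f)$. This face has a vertex where $z>0$, so it is in $B_{2r}$. The claim follows, since a finite union of sets $\mathcal K(f)$ is closed.

\smallskip
\noindent\emph{Second step.} The function $W_z:=k^2(W-t_0\psi)$ is a conjugate of $z$. Let $W_w$ be a conjugate of $w$. For $p\in[0,1]^2$, let $f(p)$ be the first face of $B_{2r}$, in some fixed order, such that $p\in\mathcal K(f(p))$. We define
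$$V(p):=\big(W_z(f(p)),W_w(f(p))\big)-\psi(f(p))\,p .$$
Let $\xi$ be as in Lemma \ref{lemProj}. The function $z_\xi:=\xi_1z+\xi_2w$ has the conjugate $W_\xi:=\xi_1W_z+\xi_2W_w$, with $a=\xi_1k^2$. If $y=\xi\cdot p$ is regular for $z_\xi$, then $f(p)$ has a side in $\Gamma_y(z_\xi)$, and
$$\xi\cdot V(p)=W_\xi(f(p))-y\,\psi(f(p)).$$
By Lemma \ref{lemCount} and \eqref{intK}, for $k$ large, Lemma \ref{lemProj} applies with $K_\xi:=K_{z_\xi}$ and $K:=k^{2q+5}$.

It gives $\tau$, an affine function $g$, and a set of $t\in[0,1]$ of measure at least $2^{-11}K^{-4}$ on which $|V_1(t,\tau)-g(t)|\le2$. We remove from this set the $t$ which are not regular for $z$ or which satisfy $K_z(t)>2^{12}K^5$. Since $\int K_z\le K$, the remaining measure is at least $2^{-12}K^{-4}$.

For a remaining $t$, let $\tilde t:=t_0+k^{-2}t\in I_k$. The face $f(t,\tau)$ belongs to the loop of level $\tilde t$, and $V_1(t,\tau)=k^2v_{\tilde t}(f(t,\tau))$. By \eqref{dv} applied to $z$, the oscillation of $k^2v_{\tilde t}$ along this loop is at most $K_z(t)$. So $|v_{\tilde t}(f)-k^{-2}g(t)|\le2^{13}K^5$ on the whole loop, for a set of $\tilde t$ of measure at least $2^{-12}K^{-4}k^{-2}$. As $k^{-2}g(t)$ is affine in $\tilde t$, this contradicts Lemma \ref{lemAffine} with $A=5(2q+5)+1$.
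\end{proof}

We now use stationarity to count rigid sets. For $j\ge1$, an edge is \emph{$j$-covered} if it is in some $j$-rigid set; every edge is $0$-covered. Let $\sigma_k(e)$ be the segment made of $e$ and of the $\floor{2^{k/2}}$ edges on each side of $e$ on the same line. For $0\le j\le k-10$, we say that $e$ has \emph{type $(j,k)$} if
\begin{itemize}
\item $\sigma_k(e)$ is contained in one $k$-rigid set, and
\item $j$ is the largest integer of $[0,k-10]$ such that $e$ is $j$-covered.
\end{itemize}
For a segment $S$ of $2^j$ consecutive edges of a line, let $X_k(S)$ be $1$ if $S$ contains an edge of type $(j,k)$, and $0$ otherwise. For each $j$, we fix a partition of the lines into segments of $2^j$ edges, and we denote by $\mathcal S_{j,k}$ the set of those which contain an edge of $\An_k$. We define
$$\pi_{0,k}:=4^{-k}\sum_{e\text{ in }\An_k}\frac{X_k(e)}{s(e)},\qquad
\pi_{j,k}:=2^j4^{-k}\sum_{S\in\mathcal S_{j,k}}X_k(S)\quad(j\ge1),$$
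and
$$\boxed{Y:=\sum_{j\ge0}(j+1)^{-2}\Big(\sum_{k\ge j+10}\pi_{j,k}\Big)^{1/2}}.$$
These random variables do not depend on $N$.

\begin{lem}\label{lemY}
We have $\EE[Y]<\infty$.
\end{lem}
\begin{proof}
Let $S$ be a segment of $2^j$ edges. Suppose that some $e\in S$ has type $(j,k)$, with $k\ge2j$. Then $S\subset\sigma_k(e)$, so every edge of $S$ is $k$-covered. As $k>j$, no edge of $S$ can have type $(j,k')$ with $k'\ge k+10$. Therefore
$$\sum_{k\ge j+10}X_k(S)\le2j+10 .$$
By stationarity, given $j$ and $k$, the expectations $\EE[X_k(S)]$ and $\EE[X_k(e)/s(e)]$ depend only on the direction of $S$ or $e$. Moreover $\#\mathcal S_{j,k}=O(4^k2^{-j})$ and $\EE[1/s(e)]<\infty$. Hence $\EE[\sum_k\pi_{j,k}]=O(j+1)$. By the Jensen inequality, the $j$-th term of $Y$ has expectation $O((j+1)^{-3/2})$.
\end{proof}

\begin{lem}\label{lemI}
For $k$ admissible and large,
$$|I_k|\le3k^{-2}+C\sum_{j=0}^{k-10}(j+1)^{-2}(\pi_{j,k}\En_k)^{1/2}.$$
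\end{lem}
\begin{proof}
We may assume that $|I_k|\ge2k^{-2}$. Let $t_0$ and $D$ be as in Lemma \ref{lemRigid}, and let $I':=I_k\cap(t_0+2k^{-2},\infty)$.

Call an edge $e$ in $\An_k$ \emph{steep} if $\sum_{e'\in\sigma_k(e)}\nabla u(e')\ge k^{-2}$. Since $\sum_{e'\text{ in }B_{4r}}\nabla u(e')\le Ckr$, there are at most $Ck^3r^{3/2}$ steep edges. By \eqref{holder}, for $k$ large,
$$\sum_{e\text{ steep}}\nabla u(e)\le Ckr\big(k^3r^{-1/2}\big)^\gamma\le\frac r2k^{-2}.$$
If $e$ is in $\An_k$, is not steep, and $u(e)$ meets $I'$, then $\sigma_k(e)$ is contained in $D$. So $e$ has type $(j,k)$ for some $j$. For $S\in\mathcal S_{j,k}$, let $R(S)$ be the union of the intervals $u(e)$ over the edges $e\in S$ of type $(j,k)$. Integrating \eqref{lines} over $I'$, we get
\begin{equation}\label{cover}
\frac r2|I'|\le\frac r2k^{-2}+\sum_{j=0}^{k-10}\sum_{S\in\mathcal S_{j,k}}|R(S)| .
\end{equation}
The term $j=0$ is at most $r(\pi_{0,k}\En_k)^{1/2}$, by the Cauchy--Schwarz inequality.

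Let $j\ge1$ and $S\in\mathcal S_{j,k}$, and let $S^+$ be the set of vertices within distance $2^{j+3}$ of $S$. As $j\le k-10$, the set $S^+$ is contained in $\{r/4\le|x|\le4r\}$, where $Lu=0$. If a $j$-rigid set meets $S$, the box in its definition is contained in $S^+$. So the oscillation of $u$ on this rigid set is at most
$$\Delta:=j^{-q-2}\En(u;S^+)^{1/2}.$$
Take a maximal family of disjoint $j$-rigid sets which meet $S$. It has at most $Cj^q$ members, since $\#S^+\le C4^j$. Every $j$-rigid set which meets $S$ intersects one of these members. Therefore $R(S)$ is covered by $Cj^q$ intervals of length $4\Delta$, and
$$|R(S)|\le Cj^{-2}X_k(S)\,\En(u;S^+)^{1/2}.$$
An edge is in $S^+$ for at most $C2^j$ segments $S\in\mathcal S_{j,k}$, so $\sum_S\En(u;S^+)\le C2^j\En_k$. By the Cauchy--Schwarz inequality,
$$\sum_{S\in\mathcal S_{j,k}}|R(S)|\le Cj^{-2}r(\pi_{j,k}\En_k)^{1/2}.$$
We insert this in \eqref{cover}, and we use $|I_k|=|I'|+2k^{-2}$.
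\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
If $I_k\ne\emptyset$, then $2^k\le N+1$. Thus Lemma \ref{lemI} applies to all such $k$, except at most $C+G^{1/2}$ of them. For the exceptional $k$ we use \eqref{crude}. The Cauchy--Schwarz inequality and $\sum_k\En_k\le CG$ give
$$G=\sum_k|I_k|\le C(1+G^{1/4})G^{1/2}+3\sum_{k\ge1}k^{-2}+CYG^{1/2}.$$
Here $C$ and $Y$ are almost surely finite and do not depend on $N$. So $G$ is bounded as $N\to\infty$, and the expected number of visits to $0$, given $\omega$, is finite.
\end{proof}

\section{Proof of Theorem \ref{thmR} (recurrence)}

We use the easy half of the Dirichlet principle for non-reversible chains (see \cite{GL}).

\begin{lem}\label{lemDir}
Fix $\omega$. Suppose that, for every $\eta>0$, there are a finitely supported function $\varphi$ on $\ZZ^2$ with $\varphi(0)=1$, and a function $W$ on the faces, such that
$$\sum_e\frac{(J_\varphi(e)-dW(e))^2}{s(e)}\le\eta .$$
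Then the walk is recurrent.
\end{lem}
\begin{proof}
Let $B_N$ contain the support of $\varphi$. Let $L^*$ and $u^*$ be defined as $L$ and $u$, for the reversed weights $c(y,x)$. By \eqref{incomp}, $L^*$ is the transpose of $L$, so $u^*(0)=G$. Since $dW$ has zero divergence, Lemma \ref{lemGreen} gives
$$1=-\sum_x\varphi\,L^*u^*=-\sum_xu^*L\varphi=\sum_{\{x,y\}}(u^*(y)-u^*(x))(J_\varphi-dW)(x,y)\le(2G\eta)^{1/2}.$$
Hence $G\to\infty$ as $N\to\infty$.
\end{proof}

Our stream function will oscillate strongly across thin sectors which converge to small cores. The level lines of the test function $\varphi$ will run along these sectors and change direction only in the cores. This geometry is inspired by Schulgasser's assemblages of radial laminates \cite{Sch}. In this section the constants are deterministic, and $[t]_a^b$ denotes $\max(a,\min(t,b))$.

Choose $a>0$ and $\e\in(0,1/3)$ such that
\begin{equation}\label{param}
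a+2\e<H\qquad\text{and}\qquad\frac{a(1-\e)}{(1+a)(1+\e)}>h+\e .
\end{equation}
This is possible because $h<H/(1+H)$. Let $P_0<P_1<\cdots$ be primes, with $P_0$ large and $\ln P_i\ge P_{i-1}^5$. The \emph{widths of generation} $i\ge1$ are the elements of
$$\mathcal R_i:=\{2^{-m}P_i:m\in\NN\}\cap\big[P_{i-1}^{1+\e},P_i^{1/(1+a)}\big].$$
Two consecutive elements $\rho<\rho'$ of $\bigcup_i\mathcal R_i$ satisfy
\begin{equation}\label{gaps}
2\rho\le\rho'\le C\rho^{(1+a)(1+\e)}.
\end{equation}

Fix $i$ and write $P:=P_i$. We tile $\RR^2$ by square \emph{cells} of side $P$, with corners in $o_i+P\ZZ^2$, where $o_i$ is uniform in $(\ZZ/P\ZZ)^2$. The \emph{grid} is the union of their sides. For $x$ in the cell of center $x_*$, let
$$\nu(x):=\frac{2|x-x_*|}P,\qquad\Phi(x):=x_*+\frac{x-x_*}{\nu(x)}\quad(x\ne x_*).$$
Thus $\Phi$ is the radial projection on the grid. It is continuous outside the centers, and $|\nabla\Phi|\le C/\nu$.

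For $\rho\in\mathcal R_i$, cut each side of the grid into \emph{pieces} of length $\rho$. Give each piece a mark $\xi$, uniform in $[-1,1]$. All the marks and all the $o_i$ are independent. On a piece parametrized by $y\in[0,\rho]$, let
$$g_\rho(y):=\xi\rho^a\big[\rho^\e\sin(2\pi y/\rho)\big]_{-1}^1 .$$
This defines a continuous function on the grid, with zero integral on each piece. With $\delta_\rho:=\exp(-\sqrt{\ln\rho})$, we set
$$\chi_\rho:=\big[\nu/\delta_\rho-1\big]_0^1,\qquad\psi_\rho:=\chi_\rho\cdot(g_\rho\circ\Phi),\qquad
\boxed{\psi:=\sum_{i\ge1}\sum_{\rho\in\mathcal R_i}\big(\psi_\rho-\psi_\rho(0)\big)}.$$
We have $|\psi_\rho|\le\rho^a$ and, if $P_0$ is large, $|\nabla\psi_\rho|\le C\rho^{a+\e-1}/\delta_\rho\le\rho^{a+2\e-1}$. By \eqref{gaps}, if $P_0$ is large, $\psi$ is $1$-Lipschitz. Separating the widths $\rho\le|x-y|$ from the others, we also get $|\psi(x)-\psi(y)|\le C|x-y|^{a+2\e}$.

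We evaluate $\psi$ at the centers of the faces and define $c:=1+\frac12d\psi$. These weights lie in $[1/2,3/2]$, have stream function $\psi$, and satisfy \eqref{incomp} and \eqref{upper}. The marks of a side can be read from an iid field indexed by $\ZZ^2$, at the lower or left end of this side. The environment is then a factor of the product of a Bernoulli shift with the translation action on $\prod_i(\ZZ/P_i\ZZ)^2$. The latter is ergodic because the $P_i$ are distinct primes. So the environment is stationary and ergodic.

For $x\in\RR^2$ and $\rho\in\mathcal R_i$, let $\Omega_\rho(x)$ be the following event: on the ball of center $x$ and radius $\rho^{1-\e/2}$, we have $\chi_\rho=1$, and $\Phi$ stays in an interval of one piece on which $|\rho^\e\sin(2\pi y/\rho)|\ge1$. This event depends only on $o_i$. When it occurs, $\psi_\rho$ is constant on the ball and equals $\pm\rho^a\xi$, where $\xi$ is the mark of that piece.

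\begin{lem}\label{lemPlateau}
We have $\PP(\Omega_\rho(x)^c)\le C\delta_\rho^2$.
\end{lem}
\begin{proof}
Add to $x$ an independent uniform vector of $[0,1]^2$. The resulting point $\tilde x$ is uniform in its cell. So $\PP(\nu(\tilde x)<3\delta_\rho)=9\delta_\rho^2$, and $\Phi(\tilde x)$ is uniform on the boundary of the cell. Suppose that $\nu(\tilde x)\ge3\delta_\rho$. Then, within distance $2\rho^{1-\e/2}$ of $\tilde x$, we have $\nu\ge2\delta_\rho$, and $\Phi$ moves along the grid by at most $C\rho^{1-\e/2}/\delta_\rho$. Finally, $|\rho^\e\sin(2\pi y/\rho)|\ge1$ except within distance $\rho^{1-\e}$ of the ends and midpoints of the pieces. The probability is therefore at most $9\delta_\rho^2+C\rho^{-\e/2}/\delta_\rho\le C\delta_\rho^2$.
\end{proof}

\begin{lem}
The environment satisfies \eqref{lower}.
\end{lem}
\begin{proof}
Let $n$ be large and let $\rho$ be the largest width not exceeding $n^{1-\e}$. We use the notation $P,\nu,\Phi$ of its generation. By \eqref{param} and \eqref{gaps}, $\rho^a\ge n^{h+\e}$. In particular $\delta_\rho=O((\ln n)^{-A})$ for every $A$. We have $F_n^{(1)}=\psi(x')-\psi(x)$, with $x:=(\frac12,\frac12)$ and $x':=x+(0,n)$.

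Let $\nu_0$ be the minimum of $\nu$ on the vertical line through $x$. We have $\nu_0\ge\delta_\rho$ outside an event of probability $O(\delta_\rho)$. In each cell, this line is made of three intervals. The map $\Phi$ sends them monotonically into three different sides, with speed at least $\nu_0$. Two intervals are sent into the same side only if they are mirror images in a horizontal line of the grid.

Suppose that $\nu_0\ge\delta_\rho$ and that $\Phi(x)$ and $\Phi(x')$ are interior to the same piece. Then $x'$ is within distance $\rho/\delta_\rho$ of $x$, or of such a mirror image of $x$. The first case is impossible, as $\rho/\delta_\rho<n$. In the second case, $(x+x')/2$ is within distance $\rho/\delta_\rho$ of a horizontal line of the grid. This has probability at most $C\rho/(\delta_\rho P)\le C\rho^{-a}/\delta_\rho=O(\delta_\rho)$.

By Lemma \ref{lemPlateau}, outside an event of probability $O(\delta_\rho)$ determined by the $o_i$, we thus have $F_n^{(1)}=\pm\rho^a\xi+Z$, where $\xi$ is one mark and $Z$ does not depend on this mark. Conditioning on the $o_i$ and on all the other marks, we get
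$$\PP\big(|F_n^{(1)}|\le n^h\big)\le C\delta_\rho+n^h\rho^{-a}\le C\delta_\rho+n^{-\e}.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
It remains to prove recurrence. By \eqref{gaps}, $\sum_\rho\delta_\rho^2<\infty$. So, almost surely, $\Omega_\rho(0)$ occurs for all large $\rho$. Let $i$ be large and $P:=P_i$. Since $(1+\e)(1-\e/2)>1+\e/3$, the generations after $i$ are constant on the ball of radius $2P^{1+\e/3}$ around $0$. After subtracting a constant from $\psi$, we have on this ball
$$|\psi-\psi'|\le CP_{i-1},\qquad\text{where }\psi':=\sum_{\rho\in\mathcal R_i}\psi_\rho .$$

At the corners $y$ of the cells, let
$$U(y):=\left[\frac{\ln(P^{1+\e/3}/|y|)}{\ln(P^{\e/3}/2)}\right]_0^1,$$
with $U(y)=1$ if $y=0$. We extend $U$ linearly along the sides. Writing $\Delta$ for the oscillation of $U$ on the boundary of a cell, we have $\sum_{\text{cells}}\Delta^2\le C/\ln P$. Let $\delta:=\exp(-\sqrt{\ln P})$. In each cell, let $U_0$ be the value of $U$ at one corner, and set
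$$\varphi:=U_0+\min(1,\nu/\delta)\,(U\circ\Phi-U_0).$$
The function $\varphi$ is Lipschitz, $\varphi(0)=1$, and $\varphi$ vanishes outside the ball of radius $P^{1+\e/3}+P$. Moreover $|\nabla\varphi|\le C\Delta/(P\max(\nu,\delta))$.

On each piece of length $\rho\in\mathcal R_i$, let $V_\rho(y):=\int_0^yg_\rho U'$. Since $U'$ is constant on the piece, $V_\rho$ vanishes at both ends, and $|V_\rho|\le\rho^{1+a}\Delta/P$. Let
$$v:=\sum_{\rho\in\mathcal R_i}\chi_\rho\cdot(V_\rho\circ\Phi),\qquad W:=\psi\varphi-v .$$
Where $\chi_\rho>0$ we have $\varphi=U\circ\Phi$, and so $\nabla(V_\rho\circ\Phi)=(g_\rho\circ\Phi)\nabla\varphi$ almost everywhere. Hence
$$\nabla v-\psi'\nabla\varphi=\sum_{\rho\in\mathcal R_i}(V_\rho\circ\Phi)\nabla\chi_\rho .$$
Now $\sum_{\rho\in\mathcal R_i}\rho^{1+a}\le2P$ and $|\nabla\chi_\rho|\le C/(P\max(\nu,\delta))$. It follows that, almost everywhere,
\begin{equation}\label{test}
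|\nabla\varphi|+|\nabla W-\varphi\nabla\psi|\le\frac{CP_{i-1}\Delta}{P\max(\nu,\delta)}.
\end{equation}

We restrict $\varphi$ to the vertices and $W$ to the centers of the faces. Then
\begin{equation}\label{discr}
(J_\varphi-dW)(x,y)=c(x,y)(\varphi(y)-\varphi(x))-d\big(W-\varphi(x)\psi\big)(x,y).
\end{equation}
As $\psi$ is $1$-Lipschitz, this is bounded by $C$ times the supremum of the right hand side of \eqref{test} within distance $2$ of $x$. Since $P\delta\ge1$, summing the squares cell by cell gives
$$\sum_e(J_\varphi(e)-dW(e))^2\le CP_{i-1}^2\ln(1/\delta)\sum_{\text{cells}}\Delta^2\le\frac{CP_{i-1}^2}{\sqrt{\ln P_i}}\le CP_{i-1}^{-1/2}.$$
This tends to $0$ as $i\to\infty$, and Lemma \ref{lemDir} applies.
\end{proof}

\section{Proof of Corollaries \ref{corL} and \ref{corG}}

\begin{proof}[Proof of Corollary \ref{corL}]
Put $\beta:=2$ in case (a). In both cases there is $\kappa>0$ such that $|\EE[\exp(it\zeta_0)]|\le\exp(-\kappa|t|^\beta)$ for $t$ near $0$; see \cite{Petrov} for non-constant variables and \cite{IL} for the stable case. Esseen's inequality \cite{Petrov} states that, for every real random variable $Z$ and every $x>0$,
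$$\sup_{y\in\RR}\PP(|Z-y|\le x)\le Cx\int_{-1/x}^{1/x}|\EE[\exp(itZ)]|\,dt .$$
We apply it to $\sum_{k=1}^n\e_k\zeta_k$, conditionally on $(c_0,\e)$. This gives $\PP(|F_n^{(1)}|\le n^h)=O(n^{h-1/\beta})$, so \eqref{lower} holds for every $h\in(0,1/\beta)$. In case (b), we conclude by Theorem \ref{thmT} with $H=1$ and $h=1/2$.

In case (a), it remains to check \eqref{upper} for some $H<1$, since then $h<1/2$. Let $\ell:=\lceil\sqrt n\,\rceil$, and group the first $\ell^2$ edges in the definition of $F^{(i)}$ into $\ell$ groups of $\ell$ successive edges. Then $\max_{m\le n}|F_m^{(i)}|$ is at most the sum of the absolute fluxes through the groups, plus the largest sum of $s(e)$ over a group. The expectations of these two terms are $O(\ell^{2-\delta})$ and $O(\ell^{1+1/\alpha})$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corG}]
We have $b=d\psi$ and $s=2+|d\psi|$, so \eqref{incomp} and \eqref{moment} hold. If $H>0$, the variance of $\psi(f+x)-\psi(f)$ is of order $|x|^{2H}$. The Sudakov--Fernique comparison with fractional Brownian motion gives \eqref{upper}. Moreover $\PP(|F_n^{(1)}|\le n^h)=O(n^{h-H})$. So Theorem \ref{thmT} applies.

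If $H\le0$, we normalize $\psi$ to vanish on a face adjacent to $0$. Then $\EE[\psi(f)^2]\le C\ln(2+|f|)$. Let $\Lambda(t):=\ln(1+\ln(1+t))$ and, for $R$ large,
$$\varphi(x):=\big(1-\Lambda(|x|)/\Lambda(R)\big)^+,\qquad W:=\psi\varphi .$$
Identity \eqref{discr} gives
$$\EE\bigg[\sum_e\frac{(J_\varphi(e)-dW(e))^2}{s(e)}\bigg]\le\frac C{\Lambda(R)^2}\sum_{|x|\le R+2}\frac{1}{(1+|x|)^2\ln(2+|x|)}\le\frac C{\Lambda(R)} .$$
We conclude by Fatou's lemma and Lemma \ref{lemDir}.
\end{proof}

\section{Proof of Lemma \ref{lemProj}}\label{secProj}

Let $\lambda,y,\tau,\tau'$ be independent and uniform in $[0,\frac12]$, $[\frac12,1]$, $[0,1]$ and $[0,1]$ respectively. We set
$$t:=y-\lambda\tau,\qquad t':=y-\lambda\tau',\qquad p:=(t,\tau),\qquad p':=(t',\tau').$$
The points $p$ and $p'$ belong to $[0,1]^2$, and $(1,\lambda)\cdot p=(1,\lambda)\cdot p'=y$. Consider the event
$$\Omega:=\big\{\floor{V_1(p)+\lambda V_2(p)}=\floor{V_1(p')+\lambda V_2(p')}\big\}.$$

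\noindent\emph{First step.} Given $(\lambda,y)$, the two integers in this definition are iid and take at most $K_{(1,\lambda)}(y)$ values. So they are equal with probability at least $1/K_{(1,\lambda)}(y)$. For fixed $\lambda$, the mean of $K_{(1,\lambda)}(y)$ is at most $2K$. By the Jensen inequality, $\Omega$ has probability at least $1/(2K)$.

Each of the events $\{|\tau-\tau'|<1/(16K)\}$ and $\{K_{(0,1)}(\tau)>8K^2\}$ has probability at most $1/(8K)$. We can therefore fix $\tau$ and $\tau'$ such that $|\tau-\tau'|\ge1/(16K)$, such that $\floor{V_2(\cdot,\tau)}$ takes at most $8K^2$ values, and such that $\Omega$ has conditional probability at least $1/(4K)$. The set of $(\lambda,y)$ for which $\Omega$ occurs then has area at least $1/(16K)$.

\smallskip
\noindent\emph{Second step.} The linear map $(\lambda,y)\mapsto(t,t')$ has Jacobian $|\tau-\tau'|$. So $\Omega$ occurs for a set of $(t,t')\in[0,1]^2$ of area at least $2^{-8}K^{-2}$. We fix $t'$ such that the corresponding set of $t$ has measure at least $2^{-8}K^{-2}$. This set has a subset $T$, of measure at least $2^{-11}K^{-4}$, on which $\floor{V_2(t,\tau)}$ is equal to a fixed integer $n$.

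Now $p'$ is fixed and $\lambda=(t-t')/(\tau'-\tau)$. The function
$$g(t):=V_1(p')+\frac{t-t'}{\tau'-\tau}\big(V_2(p')-n\big)$$
is affine. For $t\in T$, the definition of $\Omega$ gives
$$|V_1(t,\tau)-g(t)|\le1+\lambda\,|V_2(t,\tau)-n|\le2 .$$
This proves Lemma \ref{lemProj}.\hfill$\Box$

\end{document}
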